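\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
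\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\begin{document}
\title{On $K_n$ of an assembler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present every higher $K$-group of an assembler by generators and a complete set of relations. The generators of $K_n$ are diagrams of one fixed finite shape, and the relations are Zakharevich's three relations for $K_1$, imposed in each of $n$ directions. The same method presents all $K$-groups of an arbitrary simplicial Waldhausen category.
\end{abstract}

\maketitle

\section*{Introduction}

Zakharevich \cite[Theorem A]{ZakB} found generators and some relations for $K_1$ of a simplicial Waldhausen category whose cofiber sequences split in a suitable sense. For an assembler $\C$ she deduced that $K_1(\C)$ is generated by parallel pairs $A\rightrightarrows B$ in the category of covers $\W(\C)$, and that these satisfy three relations \cite[Theorem B]{ZakB}. Kupers, Lemann, Malkiewich, Miller and Sroka \cite[Section 4]{KLMMS} proved that for a single assembler the three relations are complete. Ng \cite{Ng} obtained another complete presentation of $K_1$ for varieties and related categories. He anticipates an extension of his approach to higher degrees, and remarks that it is unclear how to extend the methods of \cite{ZakB} or \cite{KLMMS}.

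We give a complete presentation in every degree. The one new ingredient in the generators is that objects are allowed to be formal differences. Let $\V(\C)$ be the category of pairs $(A^+,A^-)$ of objects of $\W(\C)$, in which a morphism $(A^+,A^-)\to(B^+,B^-)$ is an object $X$ with two scissors congruences $X\sqcup A^\pm\cong B^\pm$, taken up to scissors congruence of $X$. A \textsl{binary $n$-cube} in a category is a functor out of $(\bullet\rightrightarrows\bullet)^n$. Viewed along the $i$-th direction, it is a parallel pair $(f,g)_i$ of morphisms between binary $(n-1)$-cubes.

\begin{maintheorem}\label{thm:A}
Let $\C$ be an assembler and $n\ge1$. Then $K_n(\C)$ is naturally isomorphic to the abelian group with one generator for each binary $n$-cube in $\V(\C)$ and with defining relations
\[
[f,f]_i=0,\qquad [f'f,g'g]_i=[f,g]_i+[f',g']_i,\qquad [x\sqcup y]=[x]+[y],
\]
where $1\le i\le n$. Each element of $K_n(\C)$ is the class of a single cube.
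\end{maintheorem}

For $n=1$ our proof also works with $\W(\C)$ in place of $\V(\C)$, and recovers the result of \cite{KLMMS}. For every $n\ge2$ formal differences are necessary (Counterexample~\ref{ex:surface}).

Binary cubes and the three relations make sense in any simplicial set $Z$ with a coherently commutative sum, and define a group $B_n(Z)$; see Definition~\ref{def:B}. This lets us dispense with the splitting hypothesis of \cite{ZakB} as well.

\begin{maintheorem}\label{thm:B}
Let $\E_\bullet$ be any simplicial Waldhausen category, with its coproducts made strict. Let $Z(\E_\bullet)$ be the simplicial set whose $k$-simplices are the strings of $k$ weak equivalences in $S_k\E_k$. For all $n\ge0$ there is a natural isomorphism
\[K_n(\E_\bullet)\cong B_{n+1}(Z(\E_\bullet)),\]
and each element is the class of a single cube.
\end{maintheorem}

In degree one we can also keep Zakharevich's own generators. Theorem~\ref{thm:simp1} gives all relations among them for a simplicial assembler, and Theorem~\ref{thm:rel} does so for the cofiber of a morphism of assemblers. The relations listed in \cite[Section 3]{ZakB} for a cofiber are conjectured there to be complete. They are not, but they become complete after one more family is added. The generators in Theorem~\ref{thm:B} differ from those of Muro and Tonks \cite{MT}, and we do not decide their conjecture about pairs of weak cofiber sequences.

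Two applications rely on the fact that the shape of a generator is fixed. For each $n$ there is one finitely presented group whose actions account for all of $K_n$ of all assemblers (Theorem~\ref{thm:group}). Also, the $K$-theory of arbitrary Waldhausen categories commutes with infinite products (Theorem~\ref{thm:prod}).

The closest results in higher degrees concern exact categories. Following Nenashev's work on $K_1$ \cite{Nen}, Grayson \cite{Gra12} presented all their $K$-groups by binary multicomplexes, and bounded versions are studied in \cite{KW,Koc}. We take the words ``binary'' and ``diagonal'', and the idea of doubling arrows in $n$ directions, from Grayson. Our proof uses no chain complexes. It represents a homotopy class by a diagram on a finely subdivided torus, and then folds that diagram onto the coarsest torus by the transfer for a covering.

Section~\ref{sec:alg} describes the simplicial sets with sums that we use. Section~\ref{sec:comp} compares $B_n$ with $K_n$, granting one proposition, and Section~\ref{sec:main} deduces the presentations. The applications occupy Sections~\ref{sec:group} and~\ref{sec:prod}. The postponed proposition is proved in Section~\ref{sec:fold}, with the help of an approximation lemma from Appendix~\ref{app:grid}.

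\section{The $K$-theory of a Barratt--Eccles algebra}\label{sec:alg}

Categories are small and spaces are compactly generated. Two simplicial maps are called \textsl{homotopic} if a finite zigzag of simplicial homotopies joins them. For a finite set $I$, let $O(I)$ be the simplicial set whose $k$-simplices are the tuples $\omega=(\omega_0,\dots,\omega_k)$ of total orders on $I$.

\begin{definition}
An \textsl{algebra} is an algebra over the Barratt--Eccles operad \cite{BE}. That is, it is a simplicial set $Z$ with simplicial maps
\[O(I)\times Z^I\to Z,\qquad (\omega,(z_i))\mapsto{\sum_{i\in I}}^{\omega}z_i\]
for all finite sets $I$, subject to three conditions. Sums are invariant under bijections of index sets. A sum with one term is that term. An iterated sum equals the sum over the disjoint union of the index sets, taken with the lexicographic orders.
\end{definition}

Constant tuples of orders make $Z$ a simplicial monoid, whose operation we write $\oplus$. We call $Z$ \textsl{grouplike} if the commutative monoid $\pi_0Z$ is a group.

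\begin{example}
The nerve $N\M$ of a permutative category is an algebra. The sum of strings $z_i^0\to\cdots\to z_i^k$ has as its $j$-th object the sum of the $z_i^j$ in the order $\omega_j$. Its morphisms are the sums of the given ones, composed with symmetries. If $\M_\bullet$ is a simplicial object in permutative categories and strict functors, then $\diag N\M_\bullet$ is an algebra.

Products of algebras are algebras. If $Z$ is an algebra then so is the mapping complex $Z^X$ for any simplicial set $X$, with pointwise sums. As $\Sing|\cdot|$ preserves finite products, $Z\to\Sing|Z|$ is a map of algebras.
\end{example}

\begin{definition}
For an algebra $Z$ put $Z^\gp=\Omega B|Z|$ and $K_n(Z)=\pi_nZ^\gp$.
\end{definition}

We use the following standard facts \cite{BE,May,Seg74,MS}. The space $Z^\gp$ is an infinite loop space, and $|Z|\to Z^\gp$ is an $H$-map which is an equivalence when $Z$ is grouplike. We have $(N\M)^\gp\simeq\Omega^\infty K(\M)$, where $K(\M)$ is Segal's spectrum. More generally,
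\[(\diag N\M_\bullet)^\gp\simeq\Omega^\infty K(\M_\bullet),\qquad\text{where } K(\M_\bullet)=\hocolim_{[k]}K(\M_k).\]
The group completion theorem says that $H_*(Z^\gp)$ is the localization of $H_*(Z)$ at $\pi_0Z$. For the identity component this reads
\begin{equation}\label{eq:gc}
H_*(Z^\gp_0)\cong\colim_{a\in\pi_0Z}H_*(|Z|_a),
\end{equation}
where $|Z|_a$ is the component $a$ and the filtered colimit is taken along translations.

\section{A comparison of $B_n$ and $K_n$}\label{sec:comp}

Let $J$ be two copies of $\Delta^1$ glued along their vertices; it is the nerve of $\bullet\rightrightarrows\bullet$. Let $\Theta$ be two copies of $\Delta^2$ glued along their vertices. There is a fold map $J\to\Delta^1$, and the cofaces $\Delta^1\to\Delta^2$ give three maps $\delta_0,\delta_1,\delta_2\colon J\to\Theta$. We identify $|J^n|$ with the torus $T^n=(\R/\Z)^n$.

\begin{definition}\label{def:B}
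Let $Z$ be an algebra and $n\ge1$. A \textsl{binary $n$-cube} in $Z$ is a map $x\colon J^n\to Z$. The abelian group $B_n(Z)$ has a generator $[x]$ for each binary $n$-cube, and the following relations, for $1\le i\le n$.
\begin{itemize}
\item[(R1)] $[x]=0$ if $x$ is \textsl{diagonal}, meaning that it factors through $J^{i-1}\times\Delta^1\times J^{n-i}$.
\item[(R2)] $[t\delta_1]=[t\delta_0]+[t\delta_2]$ for every map $t\colon J^{i-1}\times\Theta\times J^{n-i}\to Z$.
\item[(R3)] $[x\oplus y]=[x]+[y]$.
\end{itemize}
\end{definition}

For $n=1$ a generator is a pair $[e,e']$ of edges with the same endpoints, and (R2) says that
\[[d_1t,d_1t']=[d_0t,d_0t']+[d_2t,d_2t']\]
for $2$-simplices $t,t'$ with the same vertices. For general $n$, singling out a direction gives a homomorphism
\begin{equation}\label{eq:dir}
B_1(Z^{J^{n-1}})\to B_n(Z).
\end{equation}
When $Z$ is the nerve of a permutative category, the generators and relations are exactly those displayed in Theorem~\ref{thm:A}.

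\begin{lemma}\label{lem:htpy}
Homotopic binary $n$-cubes have the same class in $B_n(Z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dir} we may take $n=1$. A homotopy $J\times\Delta^1\to Z$ from $x_0$ to $x_1$ is a pair of squares $\Delta^1\times\Delta^1\to Z$ which agree on $\partial\Delta^1\times\Delta^1$. Let $y$ be the pair of their edges from $00$ to $11$. The two triangles with vertices $00,10,11$ have a common edge from $10$ to $11$, so (R2) and (R1) give $[y]=[x_0]$. The triangles with vertices $00,01,11$ likewise give $[y]=[x_1]$.
\end{proof}

Since $Z^\gp$ is an infinite loop space, the stable splitting of the torus gives a decomposition of the group of free homotopy classes
\[[T^n,Z^\gp]\cong\bigoplus_{I\subseteq\{1,\dots,n\}}K_{|I|}(Z).\]
The classes pulled back along the projection $T^n\to T^{n-1}$ that forgets the $i$-th coordinate form the sum of the terms with $i\notin I$. Taking the term $I=\{1,\dots,n\}$ defines a natural homomorphism of monoids
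\[\theta\colon[T^n,|Z|]\to[T^n,Z^\gp]\to K_n(Z).\]

\begin{lemma}
The rule $[x]\mapsto\theta(|x|)$ defines a homomorphism $\bar\theta\colon B_n(Z)\to K_n(Z)$.
\end{lemma}

\begin{proof}
Relation (R3) is respected because $\theta$ is additive. Relation (R1) is respected because a diagonal cube is, up to homotopy, pulled back from $T^{n-1}$.

A map $t$ as in (R2) gives a map from the connected space $|\Theta|$ to the infinite loop space $Y=\Map(T^{n-1},Z^\gp)$. Subtract a constant so that it lands in the identity component $Y_0$. This changes each $|t\delta_j|$ by a class pulled back from $T^{n-1}$. In $H_1(\Theta)$ we have $\delta_{1*}[J]=\delta_{0*}[J]+\delta_{2*}[J]$. Since $[S^1,Y_0]=\pi_1Y_0=H_1(Y_0)$, the same equation holds among the three loops in $Y_0$, and (R2) is respected.
\end{proof}

The inverse of $\bar\theta$ comes from the next proposition, which is proved in Section~\ref{sec:fold}.

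\begin{proposition}\label{prop:fold}
For every algebra $Z$ and $n\ge1$ there is a homomorphism of monoids $\beta\colon[T^n,|Z|]\to B_n(Z)$, natural in $Z$, with the following properties.
\begin{enumerate}
\item $\beta(|x|)=[x]$ for each binary $n$-cube $x$.
\item Each value of $\beta$ is the class of a single cube.
\item $\beta$ vanishes on classes pulled back along a coordinate projection $T^n\to T^{n-1}$.
\item If $n=1$, then $\beta$ induces a homomorphism $\pi_1(|Z|,b)\to B_1(Z)$ for each vertex $b$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:main}
Let $Z$ be an algebra. If $Z$ is grouplike, or if $n=1$, then $\bar\theta\colon B_n(Z)\to K_n(Z)$ is an isomorphism and each element of $B_n(Z)$ is the class of a single cube.
\end{theorem}

\begin{proof}
We first claim that $\bar\theta\beta=\theta$. All three maps are natural, and $Z\to\Sing|Z|$ induces an isomorphism on $K_n$, so we may check this when $Z$ is a Kan complex. Then every class in $[T^n,|Z|]$ is the realization of a cube, and the claim follows from (1).

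Next we claim that $\theta$ is surjective and that $\beta=\bar\beta\theta$ for a homomorphism $\bar\beta\colon K_n(Z)\to B_n(Z)$. If $Z$ is grouplike, then $\theta$ is a surjection of groups whose kernel is generated by classes pulled back from $T^{n-1}$, so this follows from (3). If $n=1$, then by (4) the map $\beta$ induces homomorphisms $H_1(|Z|_a)\to B_1(Z)$. These commute with translations, since $\beta$ is additive and vanishes on constant loops. By \eqref{eq:gc} they assemble to a homomorphism $\bar\beta$ on $H_1(Z_0^\gp)=K_1(Z)$. Every element of the colimit is the class of a loop, so $\theta$ is surjective.

Now $\bar\beta\bar\theta[x]=\beta(|x|)=[x]$, and $\bar\theta\bar\beta\theta=\bar\theta\beta=\theta$. Hence $\bar\beta$ is inverse to $\bar\theta$. In particular $\beta$ is surjective, and (2) gives the last assertion.
\end{proof}

\section{$K_n$ of an assembler}\label{sec:main}

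An \textsl{assembler} \cite[Section 2]{ZakA} is a Grothendieck site $\C$ in which all morphisms are monic, there is an initial object covered by the empty family, and any two finite disjoint covering families of an object have a common finite disjoint refinement. Here two morphisms are disjoint if their pullback is initial.

The category $\W(\C)$ has as objects the finite tuples of noninitial objects. A morphism $\{A_i\}_{i\in I}\to\{B_l\}_{l\in L}$ is a function $f\colon I\to L$ with morphisms $A_i\to B_{f(i)}$ that form a disjoint covering family of each $B_l$. We index tuples by the sets $\{1,\dots,m\}$. Concatenation $\sqcup$ then makes $\W(\C)$ permutative, morphisms of assemblers induce strict functors, and $K(\C)\simeq K(\W(\C))$. The spectrum of a simplicial assembler is the homotopy colimit of those of its levels.

Let $\G(\C)$ be the permutative groupoid obtained by inverting all morphisms of $\W(\C)$. Its morphisms are the \textsl{scissors congruences}. This groupoid and its use as a model for $K(\C)$ come from \cite{KLMMS}; we prove the two properties that we need.

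\begin{lemma}\label{lem:G}
The map $N\W(\C)\to N\G(\C)$ is a weak equivalence. Translations in $\G(\C)$ are faithful: each homomorphism $\Aut(A)\to\Aut(X\sqcup A)$ is injective.
\end{lemma}

\begin{proof}
In $\W(\C)$ every morphism is monic and every cospan extends to a commutative square \cite[Section 2.1]{ZakA}. So there is a calculus of right fractions. Each morphism of $\G(\C)$ has the form $gf^{-1}$, and parallel morphisms $f,g$ of $\W(\C)$ become equal in $\G(\C)$ exactly when $fh=gh$ for some $h$. These two statements show that the comma category of $\W(\C)\to\G(\C)$ over any object is cofiltered. Quillen's Theorem A gives the first claim.

Let $f,g\colon A'\to A$ and suppose that $1_X\sqcup gf^{-1}$ is the identity. Then $(1\sqcup f)h=(1\sqcup g)h$ for some $h$. The entries of the source of $h$ lying over $A'$ give a morphism $h'$ with $fh'=gh'$, so $gf^{-1}=1$.
\end{proof}

For a permutative groupoid $\cS$, Quillen's category $\cS^{-1}\cS$ has as objects the pairs $(A^+,A^-)$. A morphism to $(B^+,B^-)$ is a class of triples $(X,f^+,f^-)$ with $f^\pm\colon X\oplus A^\pm\to B^\pm$. Two triples are identified if an isomorphism $X\to X'$ carries one to the other. Componentwise sum makes $\cS^{-1}\cS$ permutative, functorially for strict functors, and its nerve is grouplike. Quillen's theorem states that if translations in $\cS$ are faithful, then $A\mapsto(A,0)$ induces a group completion on classifying spaces; see \cite{Gra76} or \cite[Theorem IV.4.8]{Wei}. In that case $K(\cS)\to K(\cS^{-1}\cS)$ is an equivalence. The category of the introduction is
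\[\V(\C)=\G(\C)^{-1}\G(\C).\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:G} and Quillen's theorem, the natural strict functors $\W(\C)\to\G(\C)\to\V(\C)$ induce equivalences on $K$-theory. Apply Theorem~\ref{thm:main} to the grouplike algebra $N\V(\C)$.
\end{proof}

The same proof gives $K_n(\C_\bullet)\cong B_n(\diag N\V(\C_\bullet))$ for every simplicial assembler and every $n\ge1$.

\begin{counterexample}\label{ex:surface}
For each $n\ge2$ there is an assembler for which the binary $n$-cubes in $\W(\C)$ or $\G(\C)$ fail to generate $K_n(\C)$, even rationally.

Let $M$ be the product of a closed orientable surface of genus two with $T^{n-2}$, and let $\Gamma=\pi_1M$. Let $\C$ have one noninitial object, with endomorphism group $\Gamma$ and with only the maximal sieve covering it. Then $\W(\C)=\G(\C)$ is the disjoint union of the wreath products $\Gamma^k\rtimes\Sigma_k$. By the Barratt--Priddy--Quillen theorem \cite{Seg74}, $K(\C)\simeq\Sigma^\infty_+M$. Thus $K_n(\C)\otimes\Q=H_n(M;\Q)=\Q$.

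A cube in $\W(\C)$ gives a map $T^n\to B(\Gamma^k\rtimes\Sigma_k)$, and hence a stable map $\Sigma^\infty_+T^n\to\Sigma^\infty_+M$. The class of the cube in $H_n(M;\Q)$ is the image of the fundamental class. Pass to a finite cover of $T^n$ whose fundamental group maps into $\Gamma^k$. There the stable map is a sum of $k$ maps induced by homomorphisms $\Z^n\to\Gamma$. Abelian subgroups of the surface group are cyclic, so each of these homomorphisms has image of rank at most $n-1$ and is zero on $H_n(-;\Q)$. The class of the cube is therefore torsion.
\end{counterexample}

We turn to Waldhausen categories. To make the coproducts of $\E$ strict we use \cite[Proposition 4.3]{MT}, which replaces $\E$ by an equivalent Waldhausen category. Its objects are the finite words in the objects of $\E$ other than the chosen zero, and its morphisms are the morphisms between chosen coproducts of the letters. Concatenation is a strictly associative and unital coproduct. An exact functor acts on words letter by letter, deleting zeros, and on morphisms through the canonical isomorphisms between coproducts. This is strictly functorial, so it applies levelwise to any $\E_\bullet$ without changing $K(\E_\bullet)=\hocolim K(\E_k)$.

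\begin{proof}[Proof of Theorem~\ref{thm:B}]
Entrywise coproduct makes $[k]\mapsto wS_k\E_k$ a simplicial permutative category, and $Z=Z(\E_\bullet)$ is the diagonal of its nerve. So $Z$ is an algebra. It has one vertex, and is therefore grouplike. Its realization $|wS_\bullet\E_\bullet|$ is the first delooping of the $K$-theory space of $\E_\bullet$. Theorem~\ref{thm:main} gives $K_n(\E_\bullet)=\pi_{n+1}|Z|\cong B_{n+1}(Z)$.
\end{proof}

The rest of this section concerns the generators used in \cite{ZakB}. Let $\M_\bullet$ be a simplicial permutative category. An \textsl{edge} from $A$ to $A'$ is a pair $(f,V)$, where $V\in\M_1$ satisfies $d_0V=A'$ and $f\colon A\to d_1V$ is a morphism of $\M_0$. A \textsl{triangle} is a triple $t=(f,h,U)$, where $U\in\M_2$, $h\colon V\to d_2U$ lies in $\M_1$, and $f\colon A\to d_1V$ lies in $\M_0$. Its vertices are $A$, $d_0V$ and $d_0d_0U$, and its edges are
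\[\partial_0t=(d_0h,d_0U),\qquad \partial_1t=(d_1h\circ f,d_1U),\qquad \partial_2t=(f,V).\]

\begin{theorem}\label{thm:simp1}
The group $K_1(\M_\bullet)$ is presented by the pairs $[e,e']$ of edges with the same endpoints, with the relations
\[[e,e]=0,\qquad [e_1\oplus e_2,e_1'\oplus e_2']=[e_1,e_1']+[e_2,e_2'],\]
and, for any two triangles $t,t'$ with the same vertices,
\[[\partial_1t,\partial_1t']=[\partial_0t,\partial_0t']+[\partial_2t,\partial_2t'].\]
\end{theorem}

For a simplicial assembler, take $\M_\bullet=\W(\C_\bullet)^\op$ to get a presentation of $K_1(\C_\bullet)$. The generators are then the diagrams $d_1W\leftarrow A\to d_1V$ with $d_0V=d_0W$. These are the diagrams of \cite[Theorem A]{ZakB}, with the common summand $B$ absorbed into $V$ and $W$ as $s_0B$.

\begin{proof}
Put $X_{p,q}=N_q\M_p$. The $k$-simplices of the Artin--Mazur codiagonal $\overline WX$ are the tuples $(x_0,\dots,x_k)$ with $x_i\in X_{i,k-i}$ and $d_0^vx_i=d_{i+1}^hx_{i+1}$. Its $1$-simplices and $2$-simplices are the edges and triangles above, with the stated faces. There is a natural weak equivalence $\diag X\to\overline WX$ \cite{CR}. Both functors preserve products, and on a bisimplicial set constant in $p$ this map is an isomorphism. Applying them to the maps $O(I)\times X^I\to X$ shows that $\overline WX$ is an algebra and that the weak equivalence is a map of algebras. So $K_1(\M_\bullet)\cong K_1(\overline WX)$, and Theorem~\ref{thm:main} identifies this with $B_1(\overline WX)$.
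\end{proof}

Let $\iota\colon\D\to\C$ be a morphism of assemblers, and write $\iota$ also for $\W(\iota)$. By \cite[Theorem C]{ZakA} the cofiber of $K(\iota)$ is the $K$-theory of a simplicial assembler $\C/\iota$. Define an \textsl{arrow} from $B$ to $A$ to be a pair $(C,f)$ with $C\in\W(\D)$ and $f\colon B\sqcup\iota C\to A$ in $\W(\C)$. Arrows compose by
\[(C,f)(C',f')=(C'\sqcup C,\ f\circ(f'\sqcup1)),\]
and are added using $\sqcup$ and the shuffle of the two middle summands. When $\iota$ is an inclusion, it is shown in \cite[Section 3]{ZakB} that pairs of parallel arrows generate $K_1(\C/\iota)$ and satisfy
\begin{equation}\label{eq:rel}
[u,u]=0,\qquad [uu',vv']=[u,v]+[u',v'],\qquad [u\sqcup u',v\sqcup v']=[u,v]+[u',v'].
\end{equation}

\begin{counterexample}
The relations \eqref{eq:rel} are not complete. Sending $[(C,f),(D,g)]$ to the length of the tuple $D$ minus that of $C$ respects all three. Let $\iota$ be the identity of the assembler of half-open intervals in $\R$, so that $K_1(\C/\iota)=0$. Take $B$ empty, $A=C=\{[0,2)\}$ and $D=\{[0,1),[1,2)\}$, with $f,g$ given by inclusions. This generator is sent to $1$.
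\end{counterexample}

\begin{theorem}\label{thm:rel}
For any morphism of assemblers $\iota\colon\D\to\C$, the group $K_1(\C/\iota)$ is presented by pairs of parallel arrows, with the relations \eqref{eq:rel} and the following one. For $h\colon C'\to C$ in $\W(\D)$, the class of a pair is unchanged when either of its arrows $(C,f)$ is replaced by $(C',f\circ(1\sqcup\iota h))$.
\end{theorem}

\begin{proof}
These replacements generate an equivalence relation on arrows which is compatible with composition and sums. Let $\cR$ be the category whose morphisms are the equivalence classes. Reorderings of a tuple $C$ are morphisms of $\W(\D)$, so $\sqcup$ is a bifunctor on $\cR$ and makes it permutative. The group in the statement is $B_1(N\cR)$, which is $K_1(\cR)$ by Theorem~\ref{thm:main}.

Let $E$ be a spectrum with homotopy only in degrees $0$ and $1$, and let $\mathcal P$ be the fundamental Picard groupoid of $\Omega^\infty E$. By the universal property of group completion, $\Map(K(\M),E)$ is the groupoid of symmetric monoidal functors $\M\to\mathcal P$. Hence $\Map(K(\C/\iota),E)$ is the groupoid of pairs $(F,\epsilon)$, where $F\colon\W(\C)\to\mathcal P$ is symmetric monoidal and $\epsilon\colon0\Rightarrow F\iota$ is a monoidal natural isomorphism.

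Such a pair extends $F$ to a symmetric monoidal functor on $\cR$ by $(C,f)\mapsto F(f)\circ(1\oplus\epsilon_C)$. Naturality of $\epsilon$ is exactly invariance under the replacements. Conversely, a symmetric monoidal functor on $\cR$ gives a pair, with $\epsilon_C$ the image of the arrow $(C,1)$ from the empty tuple to $\iota C$. These constructions are inverse and natural in $E$. So $K(\cR)$ and $K(\C/\iota)$ have the same $1$-truncation.
\end{proof}

\section{Application: Actions of a single group}\label{sec:group}

Theorem B of \cite{ZakB} implies that every element of $K_1(\C)$ comes from an action of $\Z$ by scissors congruences. Counterexample~\ref{ex:surface} shows that $\Z^n$ cannot play this role for $K_n$. We now show that some other finitely presented group can, although the proof does not exhibit one.

A homomorphism $\rho\colon\Gamma\to\Aut_\cS(A)$ gives a map $B\Gamma\to\Omega^\infty K(\cS)$. Subtracting $A$ makes it pointed, and its adjoint induces a homomorphism $\rho_*\colon\pi_n^s(B\Gamma)\to K_n(\cS)$ on reduced stable homotopy.

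\begin{theorem}\label{thm:group}
For each $n\ge1$ there are a finitely presented group $\Gamma_n$ and a class $\xi_n\in\pi_n^s(B\Gamma_n)$ with the following property. For every assembler $\C$, each element of $K_n(\C)$ equals $\rho_*\xi_n$ for some object $A$ and some homomorphism $\rho\colon\Gamma_n\to\Aut_{\G(\C)}(A)$.
\end{theorem}

\begin{proof}
Consider the pairs consisting of a countable permutative groupoid $\cS_j$ with faithful translations and a binary $n$-cube $x_j$ in $\cS_j^{-1}\cS_j$. Choose one from each isomorphism class, and put $\cS=\prod_j\cS_j$. Translations in $\cS$ are faithful and $\cS^{-1}\cS=\prod_j\cS_j^{-1}\cS_j$. So the $x_j$ form one cube, whose class $u\in K_n(\cS)$ projects to every $[x_j]$.

By the Atiyah--Hirzebruch spectral sequence and exactness of filtered colimits, \eqref{eq:gc} also holds for stable homotopy. The map $\pi_n^s(\Omega^\infty_0K(\cS))\to K_n(\cS)$ is surjective, since stabilization is a section. Hence $u$ comes from $\pi_n^s(B\Aut_\cS(A))$ for some $A$. Every group is a filtered colimit of finitely presented groups, and $\pi_n^s(B-)$ preserves filtered colimits. So $u=\rho_*\xi_n$ for a finitely presented group $\Gamma_n$, a class $\xi_n$ and a homomorphism $\rho\colon\Gamma_n\to\Aut_\cS(A)$.

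By Theorem~\ref{thm:A}, any element of $K_n(\C)$ is the class of a cube in $\V(\C)$. Finitely many objects and morphisms of $\G(\C)$ suffice to represent this cube and to witness that it commutes. They generate a countable permutative subgroupoid, whose translations are faithful by Lemma~\ref{lem:G}. The element is therefore the image of $u$ under a strict functor $\cS\to\cS_j\to\G(\C)$. Compose $\rho$ with this functor.
\end{proof}

\section{Application: Infinite products}\label{sec:prod}

Carlsson \cite{Car} proved that $K$-theory commutes with infinite products of Waldhausen categories that have cylinder functors. Kasprowski and Winges \cite{KW} treated exact categories by bounding the size of Grayson's generators. Their strategy, combined with Theorem~\ref{thm:B}, needs no hypothesis on the Waldhausen categories.

\begin{theorem}\label{thm:prod}
For any family $\{\E_j\}$ of Waldhausen categories, or of simplicial Waldhausen categories, the map $K_n(\prod_j\E_j)\to\prod_jK_n(\E_j)$ is an isomorphism for all $n\ge0$.
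\end{theorem}

\begin{proof}
For an algebra $Z$, the group $K_0(Z)$ is the Grothendieck group of $\pi_0Z$. We claim that vertices $x,y$ have the same class in it exactly when there are edges
\[x\oplus w\to z\leftarrow y\oplus w\]
for some vertices $w,z$. This is an analog of Heller's criterion, as used in \cite{KW}. The condition is clearly sufficient. If the classes agree, then for some $w'$ there is a zigzag of edges
\[x\oplus w'=x_0\to z_1\leftarrow x_1\to\cdots\to z_m\leftarrow x_m=y\oplus w'.\]
Add up the forward edges in their given order. Add up the backward edges using the order $(m,1,\dots,m-1)$ at the source and $(1,\dots,m)$ at the target. This gives the required edges, with $w=w'\oplus x_1\oplus\cdots\oplus x_{m-1}$.

Each element of $K_0(Z)$ is a difference of two vertices, so the claim shows that $K_0$ commutes with all products of algebras. By Lemma~\ref{lem:htpy}, $B_n(Z)$ is the cokernel of the natural homomorphism
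\[\bigoplus_{i=1}^n\Big(K_0\big(Z^{J^{i-1}\times\Delta^1\times J^{n-i}}\big)\oplus K_0\big(Z^{J^{i-1}\times\Theta\times J^{n-i}}\big)\Big)\to K_0\big(Z^{J^n}\big)\]
given by (R1) and (R2). Products of abelian groups are exact, so $B_n$ commutes with products as well. Finally, after making the coproducts of each $\E_j$ strict we have $Z(\prod\E_j)=\prod Z(\E_j)$, and Theorem~\ref{thm:B} applies.
\end{proof}

\section{Folding a torus}\label{sec:fold}

This section proves Proposition~\ref{prop:fold}. For $m\ge1$ let $J_m$ be the one-dimensional simplicial set with vertices $a_j,b_j$ and nondegenerate edges
\[u_j\colon a_j\to b_j,\qquad v_j\colon a_j\to b_{j-1}\qquad(j\in\Z/m).\]
Thus $J_1=J$, for which we omit the subscripts on $a,b,u,v$. Identify $|J_m|$ with $\R/\Z$ by placing $a_j$ at $j/m$ and $b_j$ at $(j+\frac12)/m$.

Two different kinds of map relate these circles. The $m$-fold covering $p\colon J_m\to J$ forgets subscripts. The collapse $s\colon J_{3m}\to J_m$ sends $u_{3j},v_{3j}$ to $u_j,v_j$, and sends the four edges between $b_{3j}$ and $b_{3j+2}$ to the vertex $b_j$. The map $|s|$ is homotopic to the identity of $\R/\Z$. We use the same letters for products of these maps.

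\begin{lemma}\label{lem:approx}
For every simplicial set $Z$ and $n\ge0$, realization gives a bijection
\[\colim_{m=3^k}\pi_0\big(Z^{J_m^n}\big)\to[T^n,|Z|],\]
where the colimit is formed by precomposition with $s$.
\end{lemma}

The proof is in Appendix~\ref{app:grid}. To turn a map on $J_m^n$ into a binary cube we use the following simplicial form of the transfer of Kahn and Priddy \cite{KP}.

\begin{definition}
Let $p\colon X'\to X$ be a finite covering of simplicial sets, and let $x\colon X'\to Z$ be a map to an algebra. Choose a total order on the fiber over each vertex of $X$. For a $k$-simplex $\sigma$ of $X$, passing to the $j$-th vertex identifies $p^{-1}(\sigma)$ with the fiber over that vertex, and so gives an order $\omega_j$ on $p^{-1}(\sigma)$. The \textsl{transfer} $p_!x\colon X\to Z$ is the simplicial map
\[(p_!x)(\sigma)={\sum_{\sigma'\in p^{-1}(\sigma)}}^{\!\!\!\omega}\ x(\sigma').\]
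\end{definition}

The transfer has four formal properties.
\begin{itemize}
\item[(T1)] The homotopy class of $p_!x$ is independent of the orders, and depends only on the homotopy class of $x$. To see this, transfer along $p\times\Delta^1$, choosing the orders at the two ends independently.
\item[(T2)] Transfer commutes with pulling back the covering, if the orders are pulled back too.
\item[(T3)] $(pq)_!=p_!q_!$ for lexicographic orders, by associativity of sums.
\item[(T4)] $p_!(x\oplus y)$ is homotopic to $p_!x\oplus p_!y$. Indeed, by (T3) both are transfers of $(x,y)$ along $X'\amalg X'\to X$.
\end{itemize}
By (T1) and Lemma~\ref{lem:htpy}, a map $x$ from a finite covering of $J^n$ to $Z$ has a well-defined class $[p_!x]\in B_n(Z)$. The main point is that this class is unchanged by $s$. We prove this by cutting and regluing coverings of $J$.

For a vertex $z$ of $Z$, let $\tau_z$ be the edge from $z\oplus z$ to itself obtained by summing two copies of $s_0z$ with opposite orders at the two ends. Put
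\[\eta(z)=[s_0(z\oplus z),\tau_z]\in B_1(Z).\]
Such transposition classes also appear as correction terms in \cite{MT,ZakB,KW}.

\begin{lemma}\label{lem:switch}
Let $p\colon X\to J$ be a finite covering and $x\colon X\to Z$ a map. Let $l,l'$ be distinct vertices over $b$ with $x(l)=x(l')=z$. Form a new covering $p'\colon X'\to J$ by exchanging the targets of the two edges over $v$ that end at $l$ and $l'$. Let $x'\colon X'\to Z$ take the same values as $x$ on all vertices and edges. Then
\[[p'_!x']=[p_!x]+\eta(z).\]
Moreover $2\eta(z)=0$.
\end{lemma}

We call this operation a \textsl{switch} at $l,l'$.

\begin{proof}
Choose an order $\alpha$ on the fiber over $a$, and an order $\lambda$ on the fiber $L$ over $b$ in which $l,l'$ come first. Use these orders for both coverings. Let $\lambda'$ be $\lambda$ with $l$ and $l'$ interchanged. Index the edges over $v$ by their targets in $X$, and write $g_i$ for the image under $x$ of the edge indexed by $i\in L$. Transport $\alpha$ to $L$ along these edges. The edges over $u$ are unaffected by the switch, so $p_!x=(e,g)$ and $p'_!x'=(e,g')$ with the same $e$, where
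\[g={\sum_{i\in L}}^{(\alpha,\lambda)}g_i,\qquad g'={\sum_{i\in L}}^{(\alpha,\lambda')}g_i.\]
Let $r$ be the sum of the $x(i)$ for $i\ne l,l'$, in the order $\lambda$. The $2$-simplex
\[t={\sum_{i\in L}}^{(\alpha,\lambda,\lambda')}s_1g_i\]
has $d_2t=g$, $d_1t=g'$ and $d_0t=\tau_z\oplus s_0r$. Its last two vertices both equal $z\oplus z\oplus r$, so it has the same vertices as $s_1e$. Relation (R2) for $(s_1e,t)$, followed by (R3) and (R1), gives
\[[e,g']=[e,g]+[s_0(z\oplus z)\oplus s_0r,\ \tau_z\oplus s_0r]=[e,g]+\eta(z).\]
Switching twice at $l,l'$ restores $X$ and $x$. Applying this to the constant map $J\amalg J\to Z$ at $z$ shows that $2\eta(z)=0$.
\end{proof}

\begin{lemma}\label{lem:subdiv}
Let $x\colon J_{m_1}\times\cdots\times J_{m_n}\to Z$, and let $x'$ be obtained by precomposing with $s$ in one coordinate. Then $[p_!x']=[p_!x]$ in $B_n(Z)$.
\end{lemma}

\begin{proof}
Suppose first that $n=1$. Adjoin to $J_m$ a disjoint copy of $J$, mapped constantly to $x(b_j)$. This leaves the class of the transfer unchanged, by (R3) and (R1). Now switch at $b_j$ and the new vertex over $b$. The effect is to insert two degenerate edges into the loop $x$ at $b_j$, and to add $\eta(x(b_j))$ to the class. Doing this twice inserts four degenerate edges and adds $2\eta(x(b_j))=0$. Doing so for every $j$ produces $xs$. This cancellation is the reason for subdividing by an odd factor.

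For general $n$, use (T3) to transfer first in the other $n-1$ coordinates. This turns $x$ into a map $\bar x\colon J_{m_i}\to Z^{J^{n-1}}$, and by (T2) it turns $x'$ into $\bar xs$. The remaining transfer is the transfer for the algebra $Z^{J^{n-1}}$. Apply the case $n=1$ to that algebra, and then the homomorphism \eqref{eq:dir}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Given $f\colon T^n\to|Z|$, use Lemma~\ref{lem:approx} to choose $m=3^k$ and $x\colon J_m^n\to Z$ with $|x|\simeq f$. Set
\[\beta(f)=[p_!x].\]
By the same lemma, any two choices become homotopic after precomposition with iterates of $s$. So $\beta$ is well defined, by Lemma~\ref{lem:subdiv}, (T1) and Lemma~\ref{lem:htpy}. It is natural by construction and additive by (T4). Property (2) is immediate, and (1) is the case $m=1$.

For (3), represent a class on $T^{n-1}$ by $y\colon J_m^{n-1}\to Z$. Its pullback is represented by the composite of $y$ with the projection $J_m^n\to J_m^{n-1}$. By Lemma~\ref{lem:subdiv} we may replace the forgotten factor $J_m$ by $J$. By (T2) the transfer is then the composite of $p_!y$ with the projection $J^n\to J^{n-1}$, which is diagonal.

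For (4), represent two elements of $\pi_1(|Z|,b)$ by edge paths. After padding with degenerate edges, these are maps $x,y\colon J_m\to Z$ sending $b_0$ to $b$, for a common $m=3^k$. Let $c\colon J_m\to Z$ be constant at $b$, so that $[p_!c]=0$ by (3). Two switches at the base vertices turn the disjoint union of $x$, $y$ and $c$ into their concatenation, a map on $J_{3m}$. By Lemma~\ref{lem:switch}, the value of $\beta$ on the product of the two loops is
\[[p_!x]+[p_!y]+[p_!c]+2\eta(b)=\beta(|x|)+\beta(|y|).\qedhere\]
\end{proof}

\appendix

\section{The proof of Lemma~\ref{lem:approx}}\label{app:grid}

The lemma is a form of simplicial approximation. Related zigzag models for homotopy in categories and posets appear in \cite{Evr,HV}, and the passage to posets below uses Segal's device of taking a product with $\N$ \cite{Seg68}. The case $n=0$ is trivial, so let $n\ge1$. Write $F(Z)$ for the colimit in the lemma. The map $F(Z)\to[T^n,|Z|]$ is well defined because $|s|$ is homotopic to the identity, and it is natural in $Z$.

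\subsection*{Nerves of posets}
Let $Z=NP$ for a poset $P$. For $q\in P$ let $\St(q)\subseteq|NP|$ be the open star of $q$. Finitely many elements whose stars have a common point form a chain.

For $m\ge3$, the simplicial set $J_m^n$ is the nerve of the poset of open cells of the cubical grid of mesh $1/m$ on $T^n$. Its realization is the barycentric subdivision of this grid, and $s$ sends each cell of the finer grid to the cell containing it. Say that an order-preserving map $x$ from cells to $P$ \textsl{approximates} $f\colon T^n\to|NP|$ if $f(c)\subseteq\St(x(c))$ for every open cell $c$. We make five observations.

\begin{enumerate}
\item \emph{Every $f$ has an approximation $x$ with $|x|\simeq f$.} For a grid vertex $v$ let $Q_v$ be the union of the closed cubes containing $v$. For large $m=3^k$, the Lebesgue number lemma gives elements $\varphi(v)$ with $f(Q_v)\subseteq\St(\varphi(v))$. As $v$ runs over the vertices of a cell $c$, the $\varphi(v)$ form a chain. Let $x(c)$ be its maximum. Then $x$ is order-preserving and approximates $f$. For $t\in c$, the point $|x|(t)$ lies in the simplex spanned by these $\varphi(v)$, which is a face of the smallest simplex containing $f(t)$. So the straight-line homotopy joins $|x|$ to $f$.

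\item \emph{If $x$ approximates $f$ then so does $xs$.} This holds because $c\subseteq s(c)$.

\item \emph{Two approximations $x,y$ of $f$ on the same grid are homotopic.} The elements $x(c)$ and $y(c)$ are comparable, their maximum is order-preserving in $c$, and $x\le\max(x,y)\ge y$.

\item \emph{Homotopic maps have approximations with the same class in $F(NP)$.} Given a homotopy $H$, choose $m$ and $0=t_0<\dots<t_r=1$ so that $H$ maps each $Q_v\times[t_{j-1},t_j]$ into a star. The construction in (1) gives a common approximation of $H_{t_{j-1}}$ and $H_{t_j}$. Now use (3).

\item \emph{Every $x$ approximates $|x|$.} A point of the open cell $c$ has positive barycentric coordinate at the barycenter of $c$, so its image has positive coordinate at $x(c)$.
\end{enumerate}

By (1)--(4), taking an approximation defines a map $[T^n,|NP|]\to F(NP)$. By (1) and (5) it is inverse to realization.

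\subsection*{The general case}
For a simplicial set $X$, let $P(X)$ be the poset of pairs $(I,\sigma)$, where $I\subset\N$ is finite and nonempty and $\sigma\colon\Delta^I\to X$, ordered by restriction. There is a natural map $\varepsilon_X\colon NP(X)\to X$. It sends a chain $(I_0,\sigma_0)\le\dots\le(I_k,\sigma_k)$ to the restriction of $\sigma_k$ along $j\mapsto\max I_j$.

The map $\varepsilon_X$ is a weak equivalence. Indeed, $X\mapsto NP(X)$ preserves colimits and monomorphisms, so by induction over skeleta it suffices to treat $X=\Delta^k$. Give $\N\times[k]$ the order in which $(i,a)<(j,b)$ when $i<j$ and $a\le b$. This poset is directed, hence contractible, and $P(\Delta^k)$ is its poset of nonempty finite chains. So $NP(\Delta^k)$ is contractible.

By the case of posets, the composite
\[F(NP(Z))\xrightarrow{F(\varepsilon_Z)}F(Z)\to[T^n,|Z|]\]
is therefore bijective. It remains to see that $F(\varepsilon_Z)$ is surjective. Represent an element of $F(Z)$ by $x\colon X\to Z$, where $X=J_m^n$ and $m\ge3$. Then $\varepsilon_X$ is a weak equivalence between nerves of posets, so $F(\varepsilon_X)$ is bijective. Choose $w\in F(NP(X))$ mapping to the class of $1_X$. By naturality of $\varepsilon$, the element $F(NP(x))(w)$ maps to the class of $x$. \qed

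\end{document}
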